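\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\pf}{\noindent{\bf Proof~:}~}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{On the Mandelbrot set in a difference equation connecting the logistic and Morishita mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complex bifurcation diagram of the mapping $x\mapsto Ax(1-cx)/(1+A(1-c)x)$, which joins the Morishita mapping ($c=0$) to the logistic mapping ($c=1$). For every $A$ with $\re A>1$ it is, up to a two-fold symmetry, a homeomorphic copy of the Mandelbrot set, and the Morishita mapping is the point at infinity. In other words, the closed connectedness locus of the slice $\Per_1(A)$ of quadratic rational maps is homeomorphic to the Mandelbrot set. This was known for attracting multipliers and for the multiplier $1$. The half-plane $\re A>1$ is the largest set of repelling multipliers for which such a dynamical identification is possible. We then prove that the period-doubling ratios converge exponentially fast to the Feigenbaum constant for all these $A$, as had been expected from numerical data.
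\end{abstract}

\section{Introduction}
The equation $du/dt=au(1-u)$ has two classical discrete analogues. One is the logistic mapping
\begin{align*}
u_{n+1}=L_A(u_n),\qquad L_A(x)=Ax(1-x),
\end{align*}
which becomes chaotic through period doubling \cite{May}. The other is the Morishita mapping $u_{n+1}=Au_n/(1+Au_n)$, which can be solved in closed form \cite{Mo}. Nagai, Nagai, Yamaki and Yanuma \cite{N} joined the two by
\begin{align}
u_{n+1}=f_{A,c}(u_n),\qquad f_{A,c}(x)=\frac{Ax(1-cx)}{1+A(1-c)x}.\label{eq:f}
\end{align}
They drew bifurcation diagrams for $3\le A\le4$ and $0\le c\le 1$. For $A=4$ they found the first two period-doubling values $c_1,c_2$ exactly and located a window of period three numerically. They also tabulated the ratios
\begin{align}
F_n=\frac{c_{n+1}-c_n}{c_{n+2}-c_{n+1}},\label{eq:F}
\end{align}
whose expected limit is the Feigenbaum constant $\delta=4.669\cdots$.

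For fixed $A$, the mappings \eqref{eq:f} run through Milnor's slice $\Per_1(A)$, the set of conjugacy classes of quadratic rational maps having a fixed point of multiplier $A$ \cite{Mi93}. For $|\lambda|<1$, the maps in $\Per_1(\lambda)$ with connected Julia set form a copy of the Mandelbrot set, by Goldberg and Keen \cite{GK}. Milnor conjectured the same for $\lambda=1$, and Petersen and Roesch proved it \cite{PR}. The multiplier in \eqref{eq:f} is repelling, however, and we know of no earlier theorem of this kind for a repelling multiplier. On the real side, Filom \cite{Fi} and Gao \cite{Ga} proved that the level sets of entropy are connected in the unimodal region of real quadratic rational maps. Filom's argument, like ours, uses the fixed point formula to find an attracting fixed point and then straightens the map.

This paper has two aims. The first is to identify the bifurcation diagram of \eqref{eq:f} with the Mandelbrot set for all $A$ with $\re A>1$ (Theorem~\ref{th:main}), and to show that this half-plane is sharp (Proposition~\ref{pr:sharp}). The main new step is a uniform bound for a fixed point index (Lemma~\ref{lem:strip}), which turns the identification into a contraction problem. The second aim is to derive the phenomena observed in \cite{N}, including $F_n\to\delta$ (Theorems~\ref{th:real} and~\ref{th:feig}).

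\section{The mapping with complex parameters and the Mandelbrot set}
Let $A,c\in\C$ with $|A|>1$, and put
\begin{align*}
k=\frac1{A-1},\qquad c^*=1+k-c .
\end{align*}
Note that $\re A>1$ if and only if $\re k>0$. The map $f_{A,c}$ has degree two except when $c=0$, the Morishita mapping, or $c^*=0$, the linear mapping $Ax$. In degree two, its fixed points $0$, $\infty$ and $p=1-1/A$ have multipliers $A$, $1-1/c$ and $1-1/c^*$.

The \emph{index} of a fixed point of multiplier $\lambda\ne1$ is $1/(1-\lambda)$. The point is attracting, indifferent or repelling according as the real part of its index is greater than, equal to or less than $\frac12$. The indices of $0,\infty,p$ are
\begin{align}
-k,\qquad c,\qquad c^*.\label{eq:ind}
\end{align}

We use two facts about quadratic rational maps from \cite{Mi93} (see also \cite{Mi00}).
\begin{itemize}
\item[(F1)] A map is determined up to M\"obius conjugacy by its three fixed point multipliers. If none of them is $1$, the three indices add up to $1$. The product of the two remaining multipliers is a coordinate which identifies $\Per_1(\lambda)$ with $\C$.
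\item[(F2)] The Julia set is connected or is a Cantor set. If it is a Cantor set, both critical orbits converge to one fixed point, which is attracting or has multiplier $1$. If both critical orbits converge to one attracting fixed point, the Julia set is a Cantor set and all other cycles are repelling.
\end{itemize}
The coordinate of $f_{A,c}$ in $\Per_1(A)$ is
\begin{align*}
\sigma_A(c)=\Big(1-\frac1c\Big)\Big(1-\frac1{c^*}\Big)=1-\frac{k}{c\,c^*}.
\end{align*}
This is a rational function of degree two which identifies $c$ with $c^*$. It sends $c=0$ and $c=1+k$ to $\infty$, and $c=\infty$ to $1$. Thus \eqref{eq:f} covers all of $\Per_1(A)$ except the point $1$. We put
\begin{align*}
\B_A=\{c\in\C\setminus\{0,1+k\}\ :\ \text{the Julia set of } f_{A,c} \text{ is connected}\},
\end{align*}
and denote by $M_A$ the closure in $\Per_1(A)=\C$ of the set of maps with connected Julia set.

We write the Mandelbrot set in the logistic parameter. The map $L_r$ is conjugate to $z^2+r(2-r)/4$, and the usual Mandelbrot set does not meet $(\frac14,\infty)$. Hence $r\mapsto r(2-r)/4$ maps the compact set
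\begin{align*}
\M=\{r:\ \re r>1,\ \text{the Julia set of } L_r \text{ is connected}\}\cup\{1\}
\end{align*}
homeomorphically onto the usual Mandelbrot set. The main cardioid becomes the disk $D=\{|r-2|<1\}$, and the cusp becomes $r=1$. We put $\M'=\M\setminus(D\cup\{1\})$.

If a quadratic rational map has an attracting fixed point and a connected Julia set, it restricts to a quadratic-like map around the complement of the basin of that point. We say that it is \emph{hybrid equivalent} to $L_r$ if this restriction is conjugate to $L_r$, near the filled Julia sets, by a quasiconformal map which is conformal almost everywhere on the filled Julia set. By Douady and Hubbard \cite{DH}, there is exactly one such $r\in\M$.

\begin{theorem}\label{th:main}
Let $\re A>1$.
\begin{itemize}
\item[(i)] For each $r\in\M'$ there is exactly one $c=\gamma_A(r)$ with $\re c\ge\frac12+\re k$ such that $f_{A,c}$ is hybrid equivalent to $L_r$. It is continuous and injective in $r$, holomorphic in $A$, and satisfies $\re\gamma_A(r)<1+\re k$.
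\item[(ii)] $\B_A$ is the disjoint union of $\gamma_A(\M')$, its image under $c\mapsto c^*$, and the strip $S_A=\{\frac12<\re c<\frac12+\re k\}$.
\item[(iii)] $\sigma_A\circ\gamma_A$ extends to a homeomorphism of the Mandelbrot set $\M$ onto $M_A$. Any two of the sets $M_A$ with $\re A>1$ are related by a quasiconformal homeomorphism of the plane.
\item[(iv)] $\C\setminus\B_A$ has exactly two components, both simply connected. One contains the Morishita parameter $c=0$ and the other contains $c=1+k$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) mean that each hybrid class outside the main cardioid and its cusp occurs exactly once in $\Per_1(A)$, and that no other connected Julia sets occur in the family outside the strip. In the strip there are two attracting fixed points. Its image under $\sigma_A$ plays the role of the main cardioid. The proof is given in the next section.

The hypothesis on $A$ cannot be relaxed.

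\begin{proposition}\label{pr:sharp}
Let $|A|>1$ and $\re A\le1$. Then the whole line $\re c=\frac12$ lies in $\B_A$, and no map on this line has a quadratic-like restriction.
\end{proposition}
\pf We have $-\frac12<\re k\le0$. For $\re c=\frac12$ it follows that $0<\re c^*\le\frac12$. By \eqref{eq:ind}, $f_{A,c}$ has degree two, and none of its fixed points is attracting or has multiplier $1$. Its Julia set is connected by (F2).

Suppose that $f_{A,c}:U\to V$ were quadratic-like. We may take $U\Subset V$ to be Jordan domains. Since $f_{A,c}$ has degree two, $U$ is the full preimage of $V$. So $f_{A,c}$ maps the disk $\widehat\C\setminus\overline U$ into a compact subset of itself. The Schwarz lemma then gives an attracting fixed point, a contradiction.\qed

\section{A bound for the fixed point index and the proof of Theorem~\ref{th:main}}
We start from the following known theorem. It is due to Lyubich, Uhre, and Bassanelli and Berteloot, and refines \cite{GK}. See \cite{BB}, and \cite[Section 2]{PR} for this formulation.

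\medskip
\noindent{\bf Theorem A}~{\it There is a continuous function $\Phi(\mu,r)$ on $\{|\mu|<1\}\times\M$, holomorphic in $\mu$ and injective in $r$, with $\Phi(0,r)=r(2-r)$, such that $\Phi(\mu,\M)$ is the set of maps in $\Per_1(\mu)$ with connected Julia set. The map with coordinate $\Phi(\mu,r)$ is hybrid equivalent to $L_r$, with respect to its fixed point of multiplier $\mu$.}

\medskip
We put $\mu=1-1/c$, so that the disk $|\mu|<1$ becomes the half-plane
\begin{align*}
H=\{c:\ \re c>\tfrac12\}.
\end{align*}
Let $g_{r,c}$ be the map with coordinate $\Phi(\mu,r)$. For $r=1$ it has a double fixed point, so $\Phi(\mu,1)=1$. For $r\ne1$ it has three distinct fixed points, so none has multiplier $1$. One of them has index $c$. By (F1), the other two indices $\xi,\eta$ satisfy
\begin{align}
\xi+\eta=1-c,\qquad \Phi(\mu,r)=\Big(1-\frac1\xi\Big)\Big(1-\frac1\eta\Big)=1+\frac{c}{\xi\eta}.\label{eq:xieta}
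\end{align}

We also need a normal form. For $c\ne1$, place the fixed point of index $c$ at $\infty$ and the critical points at $\pm1$. Then $g_{r,c}$ becomes
\begin{align}
G(z)=\frac1\mu\Big(z+B+\frac1z\Big),\qquad z-G(z)=-\frac{z^2+cBz+c}{(c-1)z}.\label{eq:G}
\end{align}
The finite fixed points satisfy $z_1z_2=c$ and $z_1+z_2=-cB$. Their indices are the residues of $1/(z-G(z))$, whose ratio is $-z_1/z_2$. Hence
\begin{align}
cB^2=\frac{(z_1+z_2)^2}{z_1z_2}=-\Big(s-\frac1s\Big)^2,\qquad\text{where } s^2=\frac\xi\eta .\label{eq:B}
\end{align}

\begin{lemma}\label{lem:label}
The two indices can be labelled as continuous functions $\xi_r(c)$, $\eta_r(c)$ on $(\M\setminus\{1\})\times H$, holomorphic in $c$, with
\begin{align}
\eta_r(1)=-\xi_r(1)=\frac1{r-1}.\label{eq:one}
\end{align}
If $r\in\overline D\setminus\{1\}$, then $\eta_r(c)=1/(r-1)$ for all $c\in H$.
\end{lemma}
\pf We first show that $\xi\ne\eta$. For $c=1$ the indices are $\pm1/(r-1)$. For $c\ne1$, the equality $\xi=\eta$ would give $B=0$ by \eqref{eq:B}. One critical orbit converges to the attracting point $\infty$, and since $G$ is then odd, so does the other. By (F2) this contradicts the connectedness of the Julia set.

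By \eqref{eq:xieta}, $\xi$ and $\eta$ are therefore the distinct roots of a quadratic equation whose coefficients are continuous in $(r,c)$ and holomorphic in $c$. Since $H$ is simply connected, continuation from \eqref{eq:one} gives the labelling.

For $r\in D$, the hybrid conjugacy is conformal near the attracting fixed point of $L_r$, whose index is $1/(r-1)$. So for each $c$ exactly one of $\xi_r(c),\eta_r(c)$ equals $1/(r-1)$. By \eqref{eq:one} and continuity it is always $\eta_r(c)$. The case $r\in\partial D\setminus\{1\}$ follows by continuity in $r$.\qed

The next lemma is the key to the theorem.

\begin{lemma}\label{lem:strip}
For all $r\in\M'$ and $c\in H$ we have $0<\re\eta_r(c)\le\frac12$. The equality holds only for $r\in\partial D$.
\end{lemma}
\pf For $r\in\partial D\setminus\{1\}$, Lemma~\ref{lem:label} gives $\re\eta_r=\frac12$. Let $r\in\M\setminus\overline D$. Both finite fixed points of $L_r$ are repelling, and a hybrid conjugacy preserves this. Hence $\frac12-\re\eta_r$ and $\frac12-\re\xi_r$ are positive harmonic functions on $H$. By \eqref{eq:xieta} their sum is $t+\frac12$, where $t=\re c-\frac12$.

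By the Herglotz theorem, a positive harmonic function on $H$ is, in a unique way, the sum of a nonnegative multiple of $t$ and the Poisson integral of a nonnegative measure. For the function $t+\frac12$ these two parts are $t$ and $\frac12$. Thus there are a number $\theta\in[0,1]$ and a harmonic function $h$ with $0\le h\le\frac12$ such that
\begin{align}
\re\eta_r=\tfrac12-h-\theta t,\qquad \re\xi_r=h-(1-\theta)t.\label{eq:herg}
\end{align}
We claim that $\theta=0$.

If $\theta=1$, then $\re\xi_r\ge0$ on $H$. This contradicts \eqref{eq:one}, since $\re r>1$.

Suppose that $0<\theta<1$, and let $c\to+\infty$ along the real axis. The function $\eta_r(c)+\theta c$ has bounded real part on $H$, so its derivative is $O(1/c)$. Therefore
\begin{align*}
\eta_r(c)=-\theta c+O(\log c),\qquad \xi_r(c)=-(1-\theta)c+O(\log c),
\end{align*}
and we may take $s=\sqrt{(1-\theta)/\theta}+O(c^{-1}\log c)$ in \eqref{eq:B}. It follows that
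\begin{align*}
b:=|\re B|=c^{-1/2}\,\Big|\im\Big(s-\frac1s\Big)\Big|=O(c^{-3/2}\log c).
\end{align*}
Fix a real $c>1$ so large that $bc<2$. Then $0<\mu<1$, and the increasing affine map $\ell(y)=(y-b)/\mu$ has the repelling fixed point $bc\in[0,2)$. Hence $\ell^n(2)$ increases to $+\infty$. From \eqref{eq:G} we obtain
\begin{align*}
\re G(1)\ge\ell(2),\qquad \re G(z)\ge\ell(\re z)\quad\text{for }\re z>0 .
\end{align*}
By induction, $\re G^n(1)\ge\ell^n(2)\to+\infty$. The same argument for $-G(-z)$ gives $\re G^n(-1)\to-\infty$. Both critical orbits converge to $\infty$, which by (F2) contradicts the connectedness of the Julia set.

Thus $\theta=0$, and $\re\eta_r\ge0$ by \eqref{eq:herg}. Since $\re\eta_r(1)>0$, the minimum principle gives $\re\eta_r>0$ on $H$.\qed

By \eqref{eq:ind} and \eqref{eq:xieta}, the map $g_{r,c}$ has the same indices as $f_{A,c}$ whenever $\eta_r(c)=c^*$. We now solve this equation.

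\begin{lemma}\label{lem:fix}
Let $\re A>1$ and $r\in\M'$. The equation
\begin{align}
c+\eta_r(c)=1+k\label{eq:fix}
\end{align}
has exactly one solution $c=\gamma_A(r)$ in $H$. It is continuous in $r$ and holomorphic in $A$, and $\frac12+\re k\le\re\gamma_A(r)<1+\re k$. The equality holds only for $r\in\partial D$.
\end{lemma}
\pf Put $T(c)=1+k-\eta_r(c)$ and $y(c)=\frac12-\re\eta_r(c)$. By Lemma~\ref{lem:strip} we have $0\le y<\frac12$. Since $\re T-\frac12=\re k+y$, the function $T$ maps $H$ into itself.

The Schwarz--Pick inequality for $\frac12-\eta_r$ gives $|\eta_r'(c)|\le y(c)/(\re c-\frac12)$. Hence
\begin{align}
\frac{|T'(c)|\,(\re c-\frac12)}{\re T(c)-\frac12}\le\frac{y(c)}{\re k+y(c)}\le\frac1{1+2\re k}<1.\label{eq:contr}
\end{align}
So $T$ is a contraction of the complete hyperbolic metric $|dc|/(\re c-\frac12)$ on $H$, with a constant independent of $r$. It has a unique fixed point, which is continuous in $r$. At this point \eqref{eq:contr} gives $|\eta_r'|<1$, so the implicit function theorem shows that it is holomorphic in $k$. The bounds follow from \eqref{eq:fix} and Lemma~\ref{lem:strip}.\qed

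\noindent{\bf Proof of Theorem~\ref{th:main}~:}~
\emph{Parts (i) and (ii).} For $c\in S_A$, both $\infty$ and $p$ are attracting, so $c\in\B_A$ by (F2). For $c\notin S_A$, exactly one of $c,c^*$ has real part at least $\frac12+\re k$. Since $f_{A,c}$ and $f_{A,c^*}$ are conjugate, it is enough to consider $\re c\ge\frac12+\re k$. Then $\infty$ is the only attracting fixed point.

Let $c=\gamma_A(r)$. Then $c^*=\eta_r(c)\ne0$ and $\xi_r(c)=1-c-c^*=-k$. By (F1), $f_{A,c}$ is conjugate to $g_{r,c}$. So $c\in\B_A$, and $f_{A,c}$ is hybrid equivalent to $L_r$.

Conversely, let $c\in\B_A$ with $\re c\ge\frac12+\re k$. By Theorem~A, $f_{A,c}$ is conjugate to $g_{r,c}$ for some $r\in\M$. We have $r\ne1$ because no multiplier equals $1$, and $r\notin D$ because there is only one attracting fixed point. Thus $r\in\M'$ and
\begin{align*}
\{\xi_r(c),\eta_r(c)\}=\{-k,c^*\}.
\end{align*}
Now $\re(-k)<0$, whereas $\re\eta_r(c)>0$ by Lemma~\ref{lem:strip}. Hence $\eta_r(c)=c^*$, that is, $c=\gamma_A(r)$. The hybrid class determines $r$, so $\gamma_A$ is injective. Together with Lemma~\ref{lem:fix}, this proves (i) and (ii).

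\emph{Part (iii).} We first show that $\gamma_A(r)\to\infty$ as $r\to1$ in $\M'$. Otherwise there are $r_j\to1$ for which $w_j=\gamma_A(r_j)$ converges to some $w\in\C$, and $w\in H$ by Lemma~\ref{lem:fix}. By \eqref{eq:xieta},
\begin{align*}
\Phi(1-1/w_j,r_j)-1=-\frac{w_j}{k\,w_j^*}.
\end{align*}
The left side tends to $\Phi(1-1/w,1)-1=0$, while the right side stays away from $0$. This is a contradiction.

Put $\Psi_A=\sigma_A\circ\gamma_A$ on $\M'$ and $\Psi_A(1)=1$. Then $\Psi_A:\M\setminus D\to\C$ is continuous. It is injective, since $\sigma_A$ is injective on $\{\re c\ge\frac12+\re k\}\cup\{\infty\}$.

By Lemma~\ref{lem:label}, $\gamma_A(r)=1+k-1/(r-1)$ on $\partial D\setminus\{1\}$. This parametrizes the line $\re c=\frac12+\re k$. The complement in $\widehat\C$ of the Jordan curve $\Gamma=\Psi_A(\partial D)$ is therefore the disjoint union of the connected open sets
\begin{align*}
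\sigma_A(S_A)\qquad\text{and}\qquad\sigma_A(\{\re c>\tfrac12+\re k\}).
\end{align*}
The second set contains $\infty=\sigma_A(1+k)$ and $\Psi_A(\M\setminus\overline D)$. So the first is the inside of $\Gamma$. By the Schoenflies theorem, $\Psi_A|_{\partial D}$ extends to a homeomorphism of $\overline D$ onto $\Gamma\cup\sigma_A(S_A)$.

By (ii), we have obtained a continuous bijection of the compact set $\M$ onto $\sigma_A(\B_A)\cup\{1\}$, and hence a homeomorphism. Its image is closed, and $1$ is a limit of points of $\sigma_A(\B_A)$. So the image is $M_A$.

Finally, $A\mapsto\Psi_A(r)$, for $r\in\M\setminus D$, defines a holomorphic motion over the half-plane $\re A>1$. By S{\l}odkowski's theorem \cite{Sl} it extends to a motion of $\C$ by quasiconformal homeomorphisms. These carry the inside of one curve $\Gamma$ to the inside of another, and so carry one set $M_A$ onto another.

\emph{Part (iv).} The Mandelbrot set is connected and has connected complement \cite{DH2}. By Alexander duality, the number of complementary components of a compact plane set is a topological invariant. Hence $\widehat\C\setminus M_A$ is a simply connected domain containing $\infty$. The critical points of $\sigma_A$ are $(1+k)/2\in S_A$ and $\infty$, so its critical values lie in $M_A$. The preimage $\C\setminus\B_A$ of this domain therefore consists of two copies of it. Each copy contains one of the poles $0$ and $1+k$.\qed

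\section{The real bifurcation diagram and the Feigenbaum constant}
Let $r_1=3$, $r_2=1+\sqrt6,\ldots$ be the period-doubling values of the logistic mapping, and let $r_\infty=3.5699\cdots$ be their limit. Let $r_3^{(1)}=1+\sqrt8$ be the value at which period three appears. For $\re A>1$ we put
\begin{align*}
c_n(A)=\gamma_A(r_n),\qquad c_\infty(A)=\gamma_A(r_\infty),\qquad c_3^{(1)}(A)=\gamma_A\big(r_3^{(1)}\big).
\end{align*}
For real $A$ the point $p$ is attracting when $0\le c<\frac12+k$. The rest of the diagram is given by the following theorem.

\begin{theorem}\label{th:real}
Let $A>1$ be real. Then $\gamma_A$ is an increasing homeomorphism
\begin{align*}
[3,4]\longrightarrow\Big[\frac{A+1}{2(A-1)},\ \frac{\sqrt A}{2(\sqrt A-1)}\Big].
\end{align*}
For $c=\gamma_A(r)$, the map $f_{A,c}$ on $[0,1/c]$ is topologically conjugate to $L_r$ on $[0,1]$. If $3\le A\le4$, then $\gamma_A(A)=1$. Moreover,
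\begin{align}
&c_2(A)=\frac1{2(A-1)}\Big(A+\sqrt{\frac{A^2+2A+2}{2A+3}}\,\Big),\label{eq:c2}\\
&c_3^{(1)}(A)=\frac1{2(A-1)}\Big(A+\sqrt{\frac{A^2+A+1}{A+2}}\,\Big).\label{eq:c3}
\end{align}
\end{theorem}

For $3<A\le4$, this says that the diagram over $c_1(A)\le c\le1$ is the logistic diagram over $3\le r\le A$, with every window present once and in the same order. In particular, $c_n(A)$ and $c_3^{(1)}(A)$ are the bifurcation values studied in \cite{N}. For $A=4$, formula \eqref{eq:c2} returns the value found there. Formula \eqref{eq:c3} identifies the numerical value $0.978471\cdots$ of \cite{N} as $(8+\sqrt{14})/12$.

\medskip
\pf Complex conjugation and the uniqueness in Theorem~\ref{th:main}(i) give $\gamma_A(\bar r)=\overline{\gamma_A(r)}$. So $\gamma_A$ is real, continuous and injective on $[3,4]$. Its smallest value is $\gamma_A(3)=\frac12+k$, and hence it is increasing. For $3\le A\le4$, equation \eqref{eq:one} shows that $c=1$ solves \eqref{eq:fix} with $r=A$.

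The straightening construction of \cite{DH} can be carried out symmetrically with respect to the real axis. It then conjugates $L_r$ on $[0,1]$ to $f_{A,c}$ on a compact interval. The ends of this interval are a fixed point and its other preimage. Since $0<c^*\le\frac12$, the multiplier of $p$ is negative, so $p$ is not an end. The interval is therefore $[0,1/c]$.

For $r=4$, the critical value is $1/c$. Thus the equation $f_{A,c}(x)=1/c$, that is, $Ac^2x^2-A(2c-1)x+1=0$, has a double root. This gives $\sqrt A\,(2c-1)=2c$, and hence the right end point in the theorem.

For the last two formulas we use two results of \cite{Mi93}. Let $e_1,e_2$ be the first two elementary symmetric functions of the fixed point multipliers of a quadratic rational map. First, its cycle of period two has multiplier $\rho=2e_1+e_2$. Second, if it has a cycle of period three with multiplier $1$, then either $\rho=-3$ or some fixed point multiplier is a primitive cube root of unity. For $f_{A,c}$ the first result gives
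\begin{align*}
\rho=4A+5-\frac{(A+1)^2}{c\,\big(A-(A-1)c\big)}.
\end{align*}
Hybrid conjugacies preserve the multipliers of parabolic cycles. So $\rho=-1$ at $c_2(A)$. All fixed point multipliers are real, so $\rho=-3$ at $c_3^{(1)}(A)$. Taking the root with $c>(1+k)/2$ in each case gives \eqref{eq:c2} and \eqref{eq:c3}.\qed

We next turn to the ratios \eqref{eq:F}. We need the following results of Lyubich \cite[Sections 1.2, 1.4, 4 and 7]{Ly99}. Here $\mathcal H$ is the hybrid class of $L_{r_\infty}$ in the space of quadratic-like germs.
\begin{itemize}
\item[(L1)] $\mathcal H$ is a complex analytic submanifold of codimension one, and the logistic family crosses it transversally.
\item[(L2)] Take two analytic curves transversal to $\mathcal H$, with local coordinates vanishing on $\mathcal H$. The correspondence between their hybrid equivalent points with connected Julia sets has the form $z\mapsto\tau z(1+O(|z|^\alpha))$, with $\tau\neq0$ and $\alpha>0$.
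\item[(L3)] The straightening map of the period-doubling copy of the Mandelbrot set has the same form at $r_\infty$, with $\tau=\delta$. It sends $r_{n+1}$ to $r_n$, so $(r_\infty-r_{n+1})/(r_\infty-r_n)\to1/\delta$ exponentially fast.
\end{itemize}
We check transversality only near the logistic family. The holomorphic dependence in Theorem~\ref{th:main} then carries the conclusion to the whole half-plane.

\begin{theorem}\label{th:feig}
There is a holomorphic function $C(A)$ without zeros on $\re A>1$ with the following property. For each compact subset of this half-plane there is $\vartheta<1$ such that, uniformly on that subset,
\begin{align*}
c_\infty(A)-c_n(A)=C(A)\,\delta^{-n}\big(1+O(\vartheta^n)\big),\qquad F_n(A)=\delta+O(\vartheta^n).
\end{align*}
\end{theorem}

This includes all the cases in Tables 1 and 2 of \cite{N}.

\medskip
\pf By Theorem~\ref{th:main}(i), the functions
\begin{align*}
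\phi_n(A)=\frac{c_\infty(A)-c_{n+1}(A)}{c_\infty(A)-c_n(A)}
\end{align*}
are holomorphic on $\re A>1$ and omit the values $0$ and $1$.

For $(A,c)$ near $(r_\infty,1)$, the restrictions of $f_{A,c}$ to the preimage of a fixed large disk form an analytic family of quadratic-like maps. Let $\Lambda(A,c)$ be the pullback to this family of a local defining function of $\mathcal H$. Since $f_{A,1}=L_A$, (L1) gives $\partial_A\Lambda(r_\infty,1)\ne0$.

On the other hand, $c_\infty(r_\infty)=1$, and $\Lambda(A,c_\infty(A))=0$ for $A$ near $r_\infty$. Differentiating gives
\begin{align*}
\partial_A\Lambda+c_\infty'(A)\,\partial_c\Lambda=0,
\end{align*}
so $\partial_c\Lambda(r_\infty,1)\neq0$. Hence, for all $A$ in a small closed disk $\Omega$ about $r_\infty$, the curve $c\mapsto f_{A,c}$ is transversal to $\mathcal H$ at $c_\infty(A)$. The correspondence in (L2) from the logistic family to this curve is $\gamma_A$. By (L2) and (L3), $\phi_n(A)\to1/\delta$ exponentially fast for each $A\in\Omega$.

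By Montel's theorem the family $\{\phi_n\}$ is normal. Every limit function equals $1/\delta$ on $\Omega$. So $\phi_n\to1/\delta$ locally uniformly on the whole half-plane.

To obtain the rate, consider the closed sets
\begin{align*}
E_j=\{A\in\Omega:\ |\phi_n(A)-1/\delta|\le j(1-1/j)^n\ \text{ for all } n\},\qquad j\ge2 .
\end{align*}
They cover $\Omega$, so one of them contains a disk by Baire's theorem. The functions $\phi_n-1/\delta$ are uniformly exponentially small on this disk, and locally uniformly bounded on the half-plane. By the two-constants theorem, they are $O(\vartheta^n)$ on each compact set, for some $\vartheta<1$.

Consequently,
\begin{align*}
\delta^n(c_\infty-c_n)=\delta\,(c_\infty-c_1)\prod_{j=1}^{n-1}\delta\phi_j
\end{align*}
converges exponentially fast to a holomorphic function $C$ without zeros. The estimate for $F_n$ follows from $F_n=(1-\phi_n)/\big(\phi_n(1-\phi_{n+1})\big)$.\qed

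\section{Concluding Remarks}
For every $A$ with $\re A>1$, the closed connectedness locus of the family \eqref{eq:f}, taken modulo $c\mapsto c^*$, is a copy of the Mandelbrot set. The integrable Morishita mapping sits at its point at infinity. The period-doubling cascade, the window of period three and the Feigenbaum scaling seen in \cite{N} are features of this copy. Theorem~\ref{th:real} also transfers the density of hyperbolicity \cite{GS,Ly97}. For real $A>1$ there is an attracting cycle for an open dense set of $c$ in $\gamma_A([3,4])$. The Lyapunov exponent of the critical orbit is thus negative on a dense set of parameters, even beyond $c_\infty(A)$.

Two questions are left open. We have not decided whether the homeomorphism $\M\to M_A$ can be extended to a quasiconformal map of the plane. We also do not describe $M_A$ for $|A|>1$ and $\re A\le1$, where by Proposition~\ref{pr:sharp} a different model is needed.

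\begin{thebibliography}{99}
\bibitem{N} T. Nagai, A. Nagai, H. Yamaki and K. Yanuma, On a parametrized difference equation connecting chaotic and integrable mappings, arXiv:2107.08224.
\bibitem{May} R. M. May, Simple mathematical models with very complicated dynamics, Nature {\bf 261} (1976), 459--467.
\bibitem{Mo} M. Morisita, The fitting of the logistic equation to the rate of increase of population density, Res. Popul. Ecol. {\bf 7} (1965), 52--55.
\bibitem{Mi93} J. Milnor, Geometry and dynamics of quadratic rational maps, Experiment. Math. {\bf 2} (1993), 37--83.
\bibitem{GK} L. R. Goldberg and L. Keen, The mapping class group of a generic quadratic rational map and automorphisms of the 2-shift, Invent. Math. {\bf 101} (1990), 335--372.
\bibitem{PR} C. L. Petersen and P. Roesch, The parabolic Mandelbrot set, arXiv:2107.09407.
\bibitem{Fi} K. Filom, Monotonicity of entropy for real quadratic rational maps, arXiv:1901.03458.
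\bibitem{Ga} Y. Gao, Monotonicity of entropy for unimodal real quadratic rational maps, Discrete Contin. Dyn. Syst. {\bf 42} (2022), 5377--5386.
\bibitem{Mi00} J. Milnor, On rational maps with two critical points, Experiment. Math. {\bf 9} (2000), 481--522.
\bibitem{DH} A. Douady and J. H. Hubbard, On the dynamics of polynomial-like mappings, Ann. Sci. \'Ecole Norm. Sup. {\bf 18} (1985), 287--343.
\bibitem{BB} G. Bassanelli and F. Berteloot, Lyapunov exponents, bifurcation currents and laminations in bifurcation loci, Math. Ann. {\bf 345} (2009), 1--23.
\bibitem{Sl} Z. S{\l}odkowski, Holomorphic motions and polynomial hulls, Proc. Amer. Math. Soc. {\bf 111} (1991), 347--355.
\bibitem{DH2} A. Douady and J. H. Hubbard, It\'eration des polyn\^omes quadratiques complexes, C. R. Acad. Sci. Paris {\bf 294} (1982), 123--126.
\bibitem{Ly99} M. Lyubich, Feigenbaum--Coullet--Tresser universality and Milnor's hairiness conjecture, Ann. of Math. {\bf 149} (1999), 319--420.
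\bibitem{GS} J. Graczyk and G. \'Swi\k{a}tek, Generic hyperbolicity in the logistic family, Ann. of Math. {\bf 146} (1997), 1--52.
\bibitem{Ly97} M. Lyubich, Dynamics of quadratic polynomials, I--II, Acta Math. {\bf 178} (1997), 185--297.
\end{thebibliography}
\end{document}
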